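\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\title{\textsc{A short proof of the equality case\\ in van der Corput's inequality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cKo}{\mathcal{K}_o}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\intr}[1]{\operatorname{int}(#1)}
\newcommand{\setcond}[2]{\left\{#1 \, : \, #2 \right\}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\maketitle

\begin{abstract}
An origin-symmetric convex body in $\R^d$ with $2m-1$ interior lattice points has volume at most $m2^d$. For $d,m \ge 2$, Averkov showed that the bodies attaining this bound are certain prisms whose base attains equality in Minkowski's convex body theorem. We give a short, self-contained proof of his characterization. It rests on counting lattice points one line at a time, and it uses neither the structure of sets with few differences nor results on multiple tilings.
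\end{abstract}

\section{Introduction}

Throughout, $d$ and $m$ are positive integers, $o$ is the origin of $\R^d$, and \emph{lattice points} are points of $\Z^d$. A \emph{convex body} is a compact convex set with non-empty interior. We write $\cKo^d(2m-1)$ for the family of convex bodies $C \subseteq \R^d$ that satisfy $C=-C$ and have exactly $2m-1$ lattice points in their interior. \emph{Van der Corput's inequality} \cite{vdC36} states that
\begin{equation}
	\label{eq:vdc}
	\vol(C) \le m 2^d \qquad \text{for every } C \in \cKo^d(2m-1).
\end{equation}
For $m=1$ this is Minkowski's convex body theorem, and the bodies in $\cKo^d(1)$ of volume $2^d$ are called \emph{extremal}; see \cite[\S7 and \S12]{GL87} for background.

Gruber and Lekkerkerker \cite[\S12.1]{GL87} noted that equality in \eqref{eq:vdc} makes the lattice translates of $\frac12 C$ an $m$-fold tiling. An explicit description of the equality case for $m \ge 2$ was found by Averkov \cite{Ave18a}, who applied it to volume bounds for lattice simplices in \cite{Ave18b}. A discrete analogue of \eqref{eq:vdc}, including its equality case, is due to Gonz\'alez Merino and Henze \cite{GMH16}.

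To state Averkov's result, consider a convex body $B=-B$ in $\R^{d-1}$, a linear function $a : \R^{d-1} \to \R$ and a number $h>0$. They determine the prism
\[
	L(B,a-h,a+h) := \setcond{(y,t) \in B \times \R}{|t-a(y)| \le h}.
\]
A linear map of $\R^d$ is \emph{unimodular} if it maps $\Z^d$ onto $\Z^d$. The images of the prisms $L(B,a-m,a+m)$ under such maps are the \emph{cylindrical $m$-liftings} of $B$.

\begin{theorem}[Averkov {\cite[Thm.~1]{Ave18a}}]
	\label{thm:main}
	For $d,m \ge 2$, the bodies of volume $m2^d$ in $\cKo^d(2m-1)$ are precisely the cylindrical $m$-liftings of extremal bodies in $\R^{d-1}$.
\end{theorem}

The only earlier proof we know is the original one. Following Uhrin \cite{Uhr81}, it starts from the inequality $|X-X| \ge 2|X|-1$ for finite sets $X$. As equality holds only for arithmetic progressions, the interior lattice points of a maximizer $C$ must be collinear. A characterization of $m$-fold tilings, together with separate estimates for packings and for coverings, then determines the lengths of the chords of $C$ parallel to this line.

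We do not begin by proving collinearity. Instead, we obtain \eqref{eq:vdc} as a sum of one-dimensional inequalities, one for each lattice direction. For a maximizer each of them is tight, which gives information on the chords in the direction of \emph{every} non-zero interior lattice point. Applied to a longest such point, this information yields the prism and the extremality of its base. Collinearity is a by-product. Thus a single lemma replaces the ten statements numbered 4--13 in \cite{Ave18a}, as far as Theorem~\ref{thm:main} is concerned, and neither \eqref{eq:vdc} nor Minkowski's theorem is assumed.

Some of the ideas are borrowed. Averaging over translates of the lattice goes back to Blichfeldt \cite{Bli14}. The comparison of collinear points of a symmetric body with the parallel chord through $o$ is standard; it is used, for example, in \cite{GMH16}. The plan of recognizing the prism from its chord lengths and a pair of opposite supporting hyperplanes is taken from \cite[Lemmas~11--13]{Ave18a}.

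Section~\ref{sec:prelim} lists the elementary facts we need, Section~\ref{sec:lines} carries out the count along lines, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

We write $|X|$ for the cardinality and $\intr{X}$ for the interior of a set $X$, $\|\cdot\|$ for the Euclidean norm, and $e_d$ for the last standard basis vector. A \emph{chord} of a convex body is a non-empty intersection of the body with a line. Recall that a convex body $C$ is the closure of its interior, and that for each $p \notin \intr{C}$ there is a non-zero linear function $f$ with $f \le f(p)$ on $C$.

A vector in $\Z^d$ is \emph{primitive} if its coordinates have greatest common divisor one. Each primitive vector is part of a basis of $\Z^d$, so some unimodular map sends it to $e_d$. Unimodular maps preserve the volume and the number of interior lattice points.

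Cutting a bounded open set $A \subseteq \R^d$ along the cubes $[0,1)^d+u$, with $u \in \Z^d$, and moving the pieces into $[0,1)^d$ gives
\begin{equation}
	\label{eq:average}
	\vol(A) = \int_{[0,1)^d} |A \cap (x+\Z^d)| \, \mathrm{d}x.
\end{equation}
Finally, the prism $L=L(B,a-h,a+h)$ satisfies
\begin{equation}
	\label{eq:prism}
	\begin{aligned}
		\vol(L) & = 2h \vol(B), \\
		\intr{L} & = \setcond{(y,t) \in \intr{B} \times \R}{|t-a(y)|<h}.
	\end{aligned}
\end{equation}
In particular, if $B \in \cKo^{d-1}(1)$ and $h$ is an integer, then $L$ has exactly $2h-1$ interior lattice points, namely the points $je_d$ with $j \in \Z$ and $|j|<h$.

\section{Van der Corput's inequality along lines}
\label{sec:lines}

Let $C \in \cKo^d(2m-1)$. For a primitive vector $v$, let $k(v) \ge 0$ be the largest integer with $k(v) v \in \intr{C}$. The non-zero lattice points of $\intr{C}$ on the line $\R v$ are then $\pm v,\ldots,\pm k(v) v$. Hence
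\begin{equation}
	\label{eq:sum}
	\sum_{\pm v} k(v) = m-1,
\end{equation}
where the sum has one term for each pair $\pm v$ of primitive vectors.

\begin{lemma}
	\label{lem:chords}
	Let $C \in \cKo^d(2m-1)$ have volume $m2^d$. If $v$ is a primitive vector with $k(v) \ge 1$, then every chord of $C$ parallel to $v$ has length at least $2(k(v)+1)\|v\|$.
\end{lemma}

\begin{proof}
	Put $K:=\frac12 C$ and $A:=\intr{K}$. By symmetry and convexity, the difference of any two points of $A$ lies in $\intr{C}$.

	For $x \in A$ and an arbitrary primitive vector $u$, let $n_u(x)$ be the number of points of $A \cap (x+\Z u)$ other than $x$. By convexity, $A \cap (x+\Z u)$ consists of consecutive points of $x+\Z u$, so its first and last points differ by $n_u(x) u$. Thus $n_u(x) u \in \intr{C}$, that is, $n_u(x) \le k(u)$. Each point of $x+\Z^d$ other than $x$ lies in $x+\Z u$ for exactly one pair $\pm u$. Therefore, by \eqref{eq:sum},
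	\begin{equation}
		\label{eq:count}
		|A \cap (x+\Z^d)| \;=\; 1+\sum_{\pm u} n_u(x) \;\le\; 1+\sum_{\pm u} k(u) \;=\; m.
	\end{equation}
	So no translate of $\Z^d$ has more than $m$ points in $A$. Since $\vol(A)=m$, formula \eqref{eq:average} and periodicity show that $|A \cap (x+\Z^d)|=m$ for almost all $x \in \R^d$. Consequently, for almost all $x \in A$, the inequality in \eqref{eq:count} is tight term by term, and in particular $n_v(x)=k$, where $k:=k(v)$.

	For such an $x$, either $x-v \in A$, or $x$ is the first of the $k+1$ points of $A \cap (x+\Z v)$ and $x+kv$ is the last. These $x$ are dense in $K$, and $(K+v) \cup (K-kv)$ is closed. Hence
	\begin{equation}
		\label{eq:either}
		x-v \in K \quad \text{or} \quad x+kv \in K \qquad \text{for every } x \in K.
	\end{equation}
	Now let $\setcond{p+tv}{0 \le t \le \ell}$ be a chord of $K$. Applying \eqref{eq:either} to $p$ gives $\ell \ge k \ge 1$. We may therefore apply \eqref{eq:either} to $p+tv$ for every $t \in [0,1)$, which gives $\ell \ge t+k$. Thus $\ell \ge k+1$, and the assertion for $C=2K$ follows.
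\end{proof}

The derivation of \eqref{eq:count} did not use the volume of $C$, so \eqref{eq:average} and \eqref{eq:count} also prove the inequality \eqref{eq:vdc} itself.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	By \eqref{eq:prism} and the sentence following it, a cylindrical $m$-lifting of an extremal body in $\R^{d-1}$ belongs to $\cKo^d(2m-1)$ and has volume $2m \cdot 2^{d-1}=m2^d$.

	Conversely, let $C \in \cKo^d(2m-1)$ have volume $m2^d$, and let $z$ be a longest vector in $Z:=\intr{C} \cap \Z^d$. Since $m \ge 2$, we have $z \ne o$. For $w \ne o$, one of the vectors $z \pm w$ is longer than $z$. Hence
	\begin{equation}
		\label{eq:vertex}
		z+w \in Z \ \text{ and } \ z-w \in Z \quad \Longrightarrow \quad w=o.
	\end{equation}
	Unimodular maps preserve property \eqref{eq:vertex}, which is all we use about the length of $z$. So we may assume that $z=ke_d$ for an integer $k \ge 1$. Put $h:=k+1$. As $z-e_d \in Z$, property \eqref{eq:vertex} gives $he_d \notin \intr{C}$, and thus $k=k(e_d)$. Let $B$ be the projection of $C$ onto the first $d-1$ coordinates.

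	\emph{The body $C$ is a prism.} Choose a non-zero linear function $f$ with $f \le f(he_d)$ on $C$. Since $o \in \intr{C}$, we have $f(e_d)>0$. After rescaling, $f(y,t)=t-a(y)$ with $a$ linear. Then $f \le h$ on $C$, and $C=-C$ yields $C \subseteq L(B,a-h,a+h)$. Over each $y \in B$, the chord of this prism has length $2h$, while that of $C$ has length at least $2h$ by Lemma~\ref{lem:chords}. Hence
	\[
		C=L(B,a-h,a+h).
	\]

	\emph{The base $B$ is extremal and $h=m$.} Let $y \in \intr{B} \cap \Z^{d-1}$. Put $t:=\lfloor a(y) \rfloor$ and $w:=(y,t)$. The two lattice points $z \pm w=(\pm y,k \pm t)$ satisfy
	\[
		|k \pm t-a(\pm y)| \;\le\; k+|t-a(y)| \;<\; h,
	\]
	so both lie in $Z$ by \eqref{eq:prism}. Now \eqref{eq:vertex} gives $y=o$, which means that $B \in \cKo^{d-1}(1)$. It follows that $C$ has $2h-1$ interior lattice points, so $h=m$. Finally, \eqref{eq:prism} gives $\vol(B)=\vol(C)/(2m)=2^{d-1}$. Thus $B$ is extremal, and $C$ is a cylindrical $m$-lifting of $B$.
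\end{proof}

\end{document}
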